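\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\E}{\mathrm{E}}
\newcommand{\mmse}{\mathrm{mmse}_x}
\newcommand{\Iofdm}{\mathcal{I}_{\mathrm{OFDM}}}
\newcommand{\Isl}{I_{\mathrm{SL}}}
\newcommand{\SNR}{\mathsf{SNR}_{\textrm{MMSE-DFE-U}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{A Short Proof of the Comparison Between\\the OFDM Achievable Rate and\\the Shamai-Laroia Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Carmon, Shamai and Weissman on intersymbol interference channels with i.i.d.\ finite-alphabet inputs. The theorem states that the OFDM achievable rate exceeds the Shamai-Laroia approximation by at most a constant determined by the input, and does not exceed it at all at low and at high SNR. The hardest part of the original proof is a high-SNR asymptotic estimate of the derivative of the MMSE. We replace it with one application of Jensen's inequality, which also yields an explicit concavity threshold for every constellation. The low-SNR step, whose original justification was incomplete, is settled with the Cauchy-Schwarz inequality. The only result we import is the I-MMSE relation.
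\end{abstract}

\section{Introduction}

A transmitter facing intersymbol interference (ISI) can send its symbols on a single carrier, or spread them over subcarriers by orthogonal frequency-division multiplexing (OFDM). With Gaussian inputs the two methods achieve the same rate. With i.i.d.\ inputs from a fixed constellation they differ, and no closed form is known for the single-carrier rate. A common substitute is the approximation $\Isl$ of Shamai and Laroia \cite{SL}, which is accurate in practice although it is not always a lower bound \cite{CS}.

Carmon, Shamai and Weissman \cite{CSW} proved that $\Isl$ bounds the OFDM rate from above, up to a constant that can be dropped at low and at high signal-to-noise ratio (SNR). The purpose of this paper is to prove their main theorem, in full, by a simpler argument.

We keep their starting point. Both rates are expressed through the mutual information of a scalar Gaussian channel, viewed as a function of $\log(1+\mathrm{SNR})$. The slope of this function is the ratio $r$ of the minimum mean square error (MMSE) to the linear MMSE. The work lies in showing that $r$ decreases at both ends of the SNR axis.

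At high SNR, \cite{CSW} estimates the MMSE and its derivative separately. The second estimate takes up Appendix A of that paper. It combines a Hessian formula from \cite{PP}, a reduction to two nearest symbols, a construction of regions in the plane and Gaussian tail bounds. We estimate neither quantity. Instead, we write the MMSE as an integral whose integrand has a moment generating function in its denominator. Jensen's inequality then compares any two SNRs under the integral sign. We also use tangent lines in place of the structural analysis of the concave envelope in \cite{CSW}.

Several earlier works are related. Franceschini et al.\ \cite{FPFR} conjectured that single-carrier modulation is never worse than OFDM. The reduction to concavity in $\log(1+\mathrm{SNR})$ was found independently in \cite{CSW} and by de Paula and Panazio \cite{dPP}, who examined the concavity numerically for square QAM. We know of no proof of the general theorem other than that of \cite{CSW}. The exact high-SNR asymptotics of the MMSE for real constellations appear in \cite{ABAK}, but an asymptotic equivalence does not imply monotonicity.

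Some of our ingredients are familiar. Computing the MMSE from two posterior samples is standard, and is a form of the Nishimori identity (cf.\ \cite{BM}). Pointwise arguments under the integral sign were used for the convexity of error rates in \cite{LKG}. Smoothness of the MMSE in the square root of the SNR was shown for real inputs in \cite{GWSV}. The principle behind our low-SNR step, that a finite constellation cannot imitate a Gaussian input to every order, appears as a moment-matching argument in \cite{WV}.

Section \ref{sec:prelim} fixes the notation and states the theorem. Section \ref{sec:proof} contains the whole proof. Section \ref{sec:disc} discusses the values of the thresholds and the low-SNR step, and Section \ref{sec:concl} concludes.

\section{Preliminaries and main result}\label{sec:prelim}

\subsection{The scalar Gaussian channel}

The input $x$ has zero mean and unit power. It takes values in a finite set $\mathcal{X}\subset\mathbb{C}$, with probabilities $p_a>0$. Let $p_{\min}$ be the smallest of these probabilities and $d_{\min}$ the smallest distance between two symbols. The noise $n$ is independent of $x$ and has density $e^{-|n|^2}/\pi$ on $\mathbb{C}$. Logarithms are natural. For $\gamma\ge0$ and $y=\sqrt{\gamma}\,x+n$, let
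\[
I_x(\gamma)=I(x;y),\qquad \mmse(\gamma)=\E\left|x-\E[x|y]\right|^2 .
\]
In this normalization, the I-MMSE relation of Guo, Shamai and Verd\'u \cite{GSV} reads
\begin{equation}\label{eq:immse}
I_x'(\gamma)=\mmse(\gamma).
\end{equation}

\subsection{The two rates}

An ISI channel with taps $h_0,\dots,h_{L-1}$ has transfer function $H(\theta)=\sum_k h_ke^{-jk\theta}$. The OFDM achievable rate and the Shamai-Laroia approximation are
\[
\Iofdm=\frac{1}{2\pi}\int_{-\pi}^{\pi}I_x\left(|H(\theta)|^2\right)d\theta,\qquad \Isl=I_x(\SNR),
\]
where
\[
\SNR=\exp\left\{\frac{1}{2\pi}\int_{-\pi}^{\pi}\log\left(1+|H(\theta)|^2\right)d\theta\right\}-1
\]
is the output SNR of the unbiased MMSE decision-feedback equalizer.

\subsection{Statement of the result}

Define
\begin{equation}\label{eq:delta}
\Delta_x=\sup_{\substack{0\le\gamma_1\le\gamma\le\gamma_2\\ \gamma_1<\gamma_2}}
\frac{\log\left(\frac{1+\gamma}{1+\gamma_1}\right)\left[I_x(\gamma_2)-I_x(\gamma)\right]-\log\left(\frac{1+\gamma_2}{1+\gamma}\right)\left[I_x(\gamma)-I_x(\gamma_1)\right]}{\log\left(\frac{1+\gamma_2}{1+\gamma_1}\right)} .
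\end{equation}
Taking $\gamma=\gamma_1$ shows that $\Delta_x\ge0$. It is finite because $I_x$ is bounded by the entropy of $x$.

\begin{thm}[{\cite[Theorem 1]{CSW}}]\label{thm:main}
Every finite-alphabet input and every ISI channel satisfy
\begin{equation}\label{eq:main}
\Iofdm\le\Isl+\Delta_x .
\end{equation}
Moreover, there are thresholds $0<\underline{\gamma}_1\le\underline{\gamma}_0\le\bar{\gamma}_0\le\bar{\gamma}_2<\infty$, determined by the input distribution alone, such that each of the following conditions implies $\Iofdm\le\Isl$:
\begin{enumerate}
\item $\SNR\le\underline{\gamma}_1$ or $\SNR\ge\bar{\gamma}_2$;
\item $|H(\theta)|^2\le\underline{\gamma}_0$ for all $\theta$;
\item $|H(\theta)|^2\ge\bar{\gamma}_0$ for all $\theta$.
\end{enumerate}
\end{thm}

In \cite{CSW} the second part is stated for $\Delta_x>0$, since otherwise it follows from (\ref{eq:main}). Corollary \ref{cor:extremal} below recovers the particular thresholds defined in that paper.

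\section{Concavity on the log-SNR scale}\label{sec:proof}

\subsection{The slope and a formula for the MMSE}

Following \cite{CSW}, let $\zeta=\log(1+\gamma)$ and $F(\zeta)=I_x(\gamma)$. By (\ref{eq:immse}),
\begin{equation}\label{eq:slope}
F'(\zeta)=r(\gamma),\qquad r(\gamma)\triangleq(1+\gamma)\,\mmse(\gamma).
\end{equation}

Write $t=\sqrt{\gamma}$, and let $x'$ be drawn from the posterior distribution of $x$ given $y$. Conditionally on $y$, the variables $x$ and $x'$ are i.i.d., so the MMSE equals $\frac12\E|x-x'|^2$. That is,
\begin{equation}\label{eq:pair}
\mmse(t^2)=\frac12\sum_{a\ne b}p_a|a-b|^2\,\E q_{ab},\qquad
q_{ab}=\frac{p_b\,e^{-|t(a-b)+n|^2}}{\sum_c p_c\,e^{-|t(a-c)+n|^2}},
\end{equation}
where $q_{ab}$ is the posterior probability of $b$ given the output $ta+n$. In particular, $r$ is positive and continuous.

\subsection{Concavity at high and low SNR}

\begin{lem}\label{lem:high}
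Let $\Gamma=\left(2+\log(1/p_{\min})\right)/(d_{\min}/2)^2$. Then $r$ is non-increasing on $[\Gamma,\infty)$ and tends to $0$ at infinity.
\end{lem}

\begin{IEEEproof}
Fix $a\neq b$. The substitution $n=t(u-a)$ gives
\[
\E q_{ab}=\frac{p_b\gamma}{\pi}\int_{\mathbb{C}}\frac{du}{D_u(\gamma)},\qquad
D_u(\gamma)=\sum_c p_c\,e^{\gamma\left(|u-a|^2+|u-b|^2-|u-c|^2\right)} .
\]
The exponents for $c=a$ and $c=b$ are $\gamma|u-b|^2$ and $\gamma|u-a|^2$, and one of them is at least $\gamma(d_{\min}/2)^2$. Hence $D_u(\gamma)\ge e^2$ for $\gamma\ge\Gamma$. For such $\gamma$ and any $s\ge1$, Jensen's inequality yields
\[
D_u(s\gamma)\ge D_u(\gamma)^s\ge e^{2(s-1)}D_u(\gamma).
\]
By (\ref{eq:pair}), $\mmse(s\gamma)\le se^{2(1-s)}\mmse(\gamma)$. Since $1+s\gamma\le s(1+\gamma)$, it follows that
\[
r(s\gamma)\le\left(se^{1-s}\right)^2r(\gamma).
\]
The factor $se^{1-s}$ is at most $1$ and tends to $0$ as $s\to\infty$.
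\end{IEEEproof}

\begin{lem}\label{lem:low}
We have $r(\gamma)<r(0)=1$ for all $\gamma>0$, and $r$ is non-increasing on $[0,\varepsilon]$ for some $\varepsilon>0$.
\end{lem}

\begin{IEEEproof}
Let $g(t)=1-r(t^2)$, so that $g(0)=0$. Put $y=tx+n$ and
\[
v=\E[x-tn\,|\,y]=(1+t^2)\E[x|y]-ty .
\]
The variable $x-tn$ has power $1+t^2$, and it is the sum of the orthogonal terms $v$ and $(1+t^2)(x-\E[x|y])$. Therefore $\E|v|^2=(1+t^2)g(t)$. For $t>0$ this is positive, because $\E[x|y]$ is bounded and $ty$ is not. This proves the first claim.

The function $g$ is infinitely differentiable on $[0,\infty)$. Indeed, if $\ell_c=-|t(a-c)+n|^2$, then $\partial_tq_{ab}=q_{ab}\sum_cq_{ac}\,\partial_t(\ell_b-\ell_c)$. By induction, every $t$-derivative of $q_{ab}$ is a polynomial in $t$, $\re n$, $\im n$ and the numbers $q_{ac}\in[0,1]$. We may thus differentiate (\ref{eq:pair}) under the expectation as often as we wish.

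Next, since $\E e^{\re n}=e^{1/4}$ and $\E[ne^{\re n}]=\frac12e^{1/4}$,
\[
w(t)\triangleq\E\left[ve^{\re y}\right]=\E\left[(x-tn)e^{\re y}\right]=e^{1/4}\sum_ap_a\left(a-\tfrac t2\right)e^{t\re a}.
\]
The right side is an entire function of $t$. It is not identically zero, as its real part is negative for large positive $t$. Hence it vanishes only to finite order at $0$. By the Cauchy-Schwarz inequality, $|w(t)|^2\le(1+t^2)g(t)\,\E e^{2\re y}$, so $g$ also vanishes only to finite order at $0$. Let $g^{(m)}(0)$ be its first nonzero derivative there. Then $m\ge1$, and $g^{(m)}(0)>0$ because $g\ge0$. Consequently
\[
g'(t)=\frac{g^{(m)}(0)}{(m-1)!}\,t^{m-1}+O(t^m)>0
\]
for all small $t>0$, which proves the second claim.
\end{IEEEproof}

\subsection{Tangent lines}

\begin{prop}\label{prop:tangent}
There exist $0<\alpha\le\beta<\infty$ such that, for every $\gamma\in[0,\alpha]\cup[\beta,\infty)$, the tangent to $F$ at $\log(1+\gamma)$ lies above $F$ on all of $[0,\infty)$.
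\end{prop}

\begin{IEEEproof}
We may assume $\varepsilon\le\Gamma$. On $[\varepsilon,\Gamma]$ the continuous function $r$ has a minimum $r_->0$ and a maximum $r_+<1$. Since $r(0)=1$ and $r$ tends to $0$, we can choose $\alpha\in(0,\varepsilon]$ with $r(\alpha)\ge r_+$ and $\beta\ge\Gamma$ with $r(\beta)\le r_-$. Let $\gamma\le\alpha$ or $\gamma\ge\beta$. As $r$ is non-increasing on $[0,\varepsilon]$ and on $[\Gamma,\infty)$, we have $r\ge r(\gamma)$ everywhere to the left of $\gamma$ and $r\le r(\gamma)$ everywhere to its right. Integrating (\ref{eq:slope}) gives the claim.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{IEEEproof}
Let $\zeta_\theta=\log(1+|H(\theta)|^2)$, and let $\zeta_*=\log(1+\SNR)$ be its average over $\theta$. Then $\Iofdm$ is the average of $F(\zeta_\theta)$, while $\Isl=F(\zeta_*)$. Thus $\Iofdm\le\Isl+\Delta$ holds whenever some slope $\lambda$ satisfies
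\begin{equation}\label{eq:line}
F(\zeta)\le F(\zeta_*)+\Delta+\lambda(\zeta-\zeta_*)\qquad\text{for all }\zeta\ge0 .
\end{equation}

If $\zeta_*=0$, both rates vanish. Otherwise, (\ref{eq:delta}) rearranges to
\[
\frac{F(\zeta_2)-F(\zeta_*)-\Delta_x}{\zeta_2-\zeta_*}\le\frac{F(\zeta_*)+\Delta_x-F(\zeta_1)}{\zeta_*-\zeta_1}
\qquad\text{for all }0\le\zeta_1<\zeta_*<\zeta_2 .
\]
Taking $\lambda$ to be the supremum of the left side gives (\ref{eq:line}) with $\Delta=\Delta_x$. This proves (\ref{eq:main}).

Now set $\underline{\gamma}_1=\underline{\gamma}_0=\alpha$ and $\bar{\gamma}_0=\bar{\gamma}_2=\beta$. Under condition 1, Proposition \ref{prop:tangent} gives (\ref{eq:line}) with $\Delta=0$. Each of conditions 2 and 3 implies condition 1, because $\zeta_*$ is an average of the $\zeta_\theta$.
\end{IEEEproof}

\section{Discussion}\label{sec:disc}

\subsection{The extremal thresholds}

The thresholds tabulated in \cite{CSW} are defined as follows. Let $\hat F$ be the least concave majorant of $F$. Then $[0,\underline{\gamma}_0]$ and $[\bar{\gamma}_0,\infty)$ are the largest SNR intervals of these forms on which $F$ is concave in $\zeta$. Likewise, $[0,\underline{\gamma}_1]$ and $[\bar{\gamma}_2,\infty)$ are the largest ones on which $\hat F=F$. Our proof covers this choice as well.

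\begin{cor}\label{cor:extremal}
If $\Delta_x>0$, Theorem \ref{thm:main} holds with the thresholds just defined. In addition,
\begin{equation}\label{eq:explicit}
(d_{\min}/2)^2\,\bar{\gamma}_0\le2+\log(1/p_{\min}).
\end{equation}
\end{cor}

\begin{IEEEproof}
A tangent lying above $F$ also lies above $\hat F$, so $\underline{\gamma}_1\ge\alpha>0$ and $\bar{\gamma}_2\le\beta<\infty$. The function $F$ is concave on any interval where it equals $\hat F$, so $\underline{\gamma}_1\le\underline{\gamma}_0$ and $\bar{\gamma}_0\le\bar{\gamma}_2$. If $\bar{\gamma}_0\le\underline{\gamma}_0$, then $r$ would be non-increasing everywhere and $\Delta_x$ would vanish. The thresholds are therefore ordered as required. The inequality $\Iofdm\le\Isl$ follows from Jensen's inequality, applied to $\hat F$ under condition 1 and to $F$ under conditions 2 and 3. Finally, Lemma \ref{lem:high} gives $\bar{\gamma}_0\le\Gamma$, which is (\ref{eq:explicit}).
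\end{IEEEproof}

The bound (\ref{eq:explicit}) applies to every constellation and every probability assignment, whereas the general argument of \cite{CSW} gives no explicit threshold. For equiprobable PAM and square QAM, \cite[Theorem 3]{CSW} improves the right side to $1$ by a separate analysis. We do not treat that refinement or the other constellation-specific results of \cite{CSW}.

\subsection{The low-SNR step}

Proposition 1 of \cite{CSW} deduces that $r$ decreases near zero from its continuity and the bound $r\le r(0)$. These facts alone do not suffice. The smooth function $1-e^{-1/\gamma}\sin^2(1/\gamma)$ has both properties, yet it is monotone on no interval $[0,\varepsilon]$. Nor can one appeal to a convergent power series. The MMSE of BPSK is not analytic at zero SNR \cite[Section III-B]{GWSV}, and Zhang \cite{Zhang} recently showed the same for every real sub-Gaussian input that is not Gaussian. The missing fact is that $1-r$ vanishes only to finite order, and Lemma \ref{lem:low} supplies it.

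\section{Conclusion}\label{sec:concl}

The comparison between the OFDM rate and the Shamai-Laroia approximation follows from two elementary properties of the ratio of the MMSE to the linear MMSE. At high SNR the ratio decreases because it does so under the integral sign. At low SNR it decreases because it is smooth and departs from its maximum at a finite order. Neither a formula for the derivative of the MMSE nor an estimate of the error probability is needed.

\end{document}
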